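\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Failure of the mean field limit]{On the failure of the mean field limit for monotone first order Mean Field Games with a common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the closed-loop Nash equilibria of $N$-player differential games with a common noise when the idiosyncratic noise vanishes as $N\to\infty$. We show that they need not converge to the first order Mean Field Game, even for smooth Lasry--Lions monotone couplings, a short horizon and independent, identically distributed initial positions. For one fixed set of data on the circle, and every intensity of the common noise, the Mean Field Game has a single equilibrium, while the equilibria given by the unique solution of the Nash system have an infinite dimensional family of limit points. The main step is the construction of oscillating solutions of the Nash system in which a few players transmit to the whole population an incentive that is arbitrarily small in every smooth norm.
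\end{abstract}

\section{Introduction}

We study the Nash system
\begin{equation}\label{nash}
\left\{\begin{aligned}
&-\partial_t v^i-\nu\sum_j\partial_{jj}v^i-\beta\sum_{j,k}\partial_{jk}v^i+H(\partial_iv^i)+\sum_{j\ne i}H'(\partial_jv^j)\,\partial_jv^i=F(t,x_i,m^i_x),\\
&v^i(T,x)=G(x_i,m^i_x),\qquad (t,x)\in[0,T]\times\T^N,\quad i=1,\dots,N,
\end{aligned}\right.
\end{equation}
in the regime $N\to\infty$, $\nu\to0$. Here $\T$ is the circle, $m^i_x=\frac1{N-1}\sum_{j\ne i}\delta_{x_j}$, and $\nu>0$ and $\beta\ge0$ are the intensities of the idiosyncratic and the common noise. The system describes the game in which player $i$ controls
\begin{equation}\label{sde}
dX^i_t=\alpha^i_t\,dt+\sqrt{2\nu}\,dB^i_t+\sqrt{2\beta}\,dW_t,\qquad X^i_0=Z^i,
\end{equation}
and minimizes
\[
\E\Big[\int_0^T\big(H^*(\alpha^i_t)+F(t,X^i_t,m^i_{X_t})\big)dt+G(X^i_T,m^i_{X_T})\Big],\qquad H^*(\alpha)=\sup_p\,[-\alpha p-H(p)].
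\]
The Brownian motions $W,B^1,\dots,B^N$ and the initial positions $Z^i$ are independent, and the $Z^i$ have a common law $\bar m_0$. The system has a unique solution, and the feedbacks $\alpha^i_t=-H'(\partial_iv^i(t,X_t))$ form a Nash equilibrium. The expected limit is the first order Mean Field Game (MFG for short) with a common noise,
\begin{equation}\label{mfg}
\left\{\begin{aligned}
&du_t=\big[-\beta\partial_{xx}u_t+H(\partial_xu_t)-F(t,x,m_t)-\sqrt{2\beta}\,\partial_xz_t\big]dt+z_t\,dW_t,\\
&dm_t=\big[\beta\partial_{xx}m_t+\partial_x(m_tH'(\partial_xu_t))\big]dt-\sqrt{2\beta}\,\partial_xm_t\,dW_t,\\
&u_T=G(\cdot,m_T),\qquad m_0=\bar m_0.
\end{aligned}\right.
\end{equation}

We prove that this expectation is false in general, even when $F$ and $G$ are smooth and monotone in the sense of Lasry and Lions. The precise statement is Theorem \ref{thm.main}. In our example the unique equilibrium of the MFG moves two thirds of the population, relative to the common noise, at the constant velocity $-1/3$. Along a single sequence $(N_k,\nu_k)\to(\infty,0)$, the limit points of the Nash equilibria include the motion of these players along \emph{every} path with speed at most $1/3$. They may stand still, or move in the opposite direction. The data do not depend on $N$ or on $\beta$.

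\smallskip
MFG were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} as limits of games with many players. Cardaliaguet and Souganidis \cite{CS} developed the theory of \eqref{mfg}, and showed that its solution provides approximate Nash equilibria of the $N$-player game. See also Cardaliaguet, Seeger and Souganidis \cite{CSS} and, for the probabilistic formulation, Carmona, Delarue and Lacker \cite{CDL}. The converse question, whether Nash equilibria converge to the MFG, is known as the convergence problem.

For open-loop equilibria, Lacker \cite{La16} and Fischer \cite{Fi} obtained convergence results which allow degenerate noise. In closed loop the players react to each other, and the problem is much harder. For fixed $\nu>0$ it was solved for monotone couplings by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, using the master equation. It was then treated by compactness by Lacker \cite{La20} and Lacker and Le Flem \cite{LLF}, and by estimates on \eqref{nash} by Cirant and Redaelli \cite{CR}. The closest work to ours is that of Cirant, Jackson and Redaelli \cite{CJR}, who prove convergence to a displacement semi-monotone MFG with purely common noise when $\nu$ vanishes slowly enough; see also Yu, Du and Tang \cite{YDT}. Our result shows that smoothness and Lasry--Lions monotonicity cannot replace such a restriction on $\nu$.

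It is known that strategies with memory sustain many equilibria through punishments. We refer to Buckdahn, Cardaliaguet and Rainer \cite{BCR} and, for the failure of the mean field limit in ergodic games, to Cardaliaguet and Rainer \cite{CaRa}. The role of noise in making small players negligible was studied by Fudenberg, Levine and Pesendorfer \cite{FLP}. In the present paper there is no memory and no choice among equilibria, since we use the unique solution of a uniformly parabolic system. To our knowledge, no failure of the mean field limit was known in this setting for monotone data.

\smallskip
The starting point of the proof is the observation of Bressan and Shen \cite{BS} that first order systems for feedback Nash equilibria are typically ill-posed. In our game two groups of players are engaged in a race, and each gains when the other slows down. We construct equilibria in which all their velocities oscillate with a fast phase, which is a linear function of the positions. The phase lingers where the players are slow, so both groups slow down on average. A single deviation changes the motion of the phase, and hence the average velocity of everybody.

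Such oscillations have to be steered. This is done by a few players of a third group, whose controls are small because the phase is very sensitive to their positions. Each of these players is steered in turn by the next one in a chain, and each link gains a power of the wavelength. At the end of the chain the required incentive is small in any prescribed $C^\rho$ norm, and we put it into the running cost. This is Proposition \ref{prop.osc}. The expansion is in the spirit of nonlinear geometric optics \cite{Ra}, and the chain exploits the classical loss of derivatives caused by Jordan blocks in weakly hyperbolic systems.

Two difficulties remain. The error put into the cost has no reason to be monotone. We dominate it by a strongly monotone interaction whose range is so short that it does not act on the configurations carrying the oscillations. Moreover, one cost must serve for infinitely many $N$. We therefore switch each perturbation off near the limit measure, by means of a convex function of the measure. All the data are translation invariant, which makes the common noise harmless, as in Lacker and Webster \cite{LW}.

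\smallskip
The result has the following limitations. The numbers $\nu_k$ are very small and not explicit. The running cost depends on time. The Hamiltonian is strictly convex and globally Lipschitz, as in \cite{CDLL}, and is quadratic only on a bounded interval. Finally, the couplings are monotone, as in \cite{CDLL}, but not strongly monotone, as in \cite{CS}. We do not know whether strong monotonicity restores convergence.

\subsection*{Organization of the paper}
Section \ref{sec.nash} concerns the Nash system for fixed $N$. We give the assumptions in subsection \ref{ss.ass}, prove a localization estimate in subsection \ref{ss.loc}, and construct the oscillating solutions in subsection \ref{ss.osc}. Section \ref{sec.limit} concerns the mean field limit. We solve the MFG in subsection \ref{ss.mfg} and state the main result in subsection \ref{ss.main}. The short range interaction and the switch are built in subsections \ref{ss.short} and \ref{ss.switch}, and the proof is completed in subsections \ref{ss.pert} and \ref{ss.pass}. The appendix contains a commutator estimate.

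\subsection*{Notation}
We write $\T=\R/2\pi\mathbb Z$, and $|x-y|$ for the distance on $\T$. The set of probability measures on $\T$ is $\cP$, with the Wasserstein distance ${\bf d}_1$. We set $\jp{f,\mu}=\int f\,d\mu$ and $\jp\xi=(1+\xi^2)^{1/2}$ and, for a signed measure $\mu$,
\[
|\mu|_{-s}^2=\sum_{\xi\in\mathbb Z}\jp\xi^{-2s}|\hat\mu(\xi)|^2.
\]
The operator on the left side of \eqref{nash}, with $\beta=0$, is denoted by $\cN^i_\nu[v]$. From parabolic theory we use only the maximum principle, the gradient bound for the heat semigroup, and the standard $W^{2,1}_q$ and Schauder estimates \cite{LSU}.

\subsection*{Some terminology}
A \emph{coupling} is a map $F:[0,T]\times\T\times\cP\to\R$. Its flat derivatives $\frac{\delta^lF}{\delta m^l}(t,x,m,y_1,\dots,y_l)$ are not normalized. Every coupling below is given by a formula, or a series of formulas, and we use the kernels obtained by differentiating it. We set
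\[
\|F\|_s=\sum_{l=0}^s\,\sup_{m\in\cP}\Big\|\frac{\delta^lF}{\delta m^l}(\cdot,\cdot,m,\cdot)\Big\|_{C^s([0,T]\times\T^{l+1})}.
\]
The coupling is \emph{smooth} if all its derivatives exist and are continuous and $\|F\|_s<\infty$ for all $s$. It is \emph{invariant} if it is unchanged when $x$ and $m$ are translated together, and \emph{monotone} if
\[
\jp{F(t,\cdot,m)-F(t,\cdot,m'),m-m'}\ge0\qquad\text{for all }t,m,m'.
\]
A family $(f^i)_{i\le N}$ of functions of $(t,x)$, $x\in\T^N$, is \emph{symmetric} if relabelling the players permutes the $f^i$ accordingly. It is \emph{invariant} if each $f^i$ is unchanged under $x\mapsto x+(y,\dots,y)$.

\section{The Nash system}\label{sec.nash}

\subsection{Assumptions and the notion of solution}\label{ss.ass}
We fix any Hamiltonian such that
\begin{equation}\label{H}\tag{H1}
H\in C^\infty(\R),\qquad 0<H''\le1,\qquad |H'|\le L,\qquad H(p)=p^2/2\ \text{ for }|p|\le2.
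\end{equation}
With $r=10^{-3}$, we assume that
\begin{equation}\label{T}\tag{H2}
0<T\le r/(2\Lambda),\qquad\text{where }\Lambda=1+L+2(L+1)^2.
\end{equation}
In particular $LT\le r$. The players will gather near the points $o_1=0$, $o_2=1$ and $o_0=3$, and we write $I_a(\varrho)=[o_a-\varrho,o_a+\varrho]$. We will use that
\begin{equation}\label{sidon}
\text{$0$ and the six differences $o_a-o_{a'}$, $a\ne a'$, are at mutual distances $>1/4$ in $\T$.}
\end{equation}
The terminal cost is
\begin{equation}\label{G}\tag{H3}
G(x,m)=(J*m)(x),
\end{equation}
where $J\in C^\infty(\T)$ is odd, is supported in $\{\frac12\le|x|\le\frac32\}$, and satisfies $J(x)=x-1$ for $|x-1|\le10r$. The coupling $G$ is smooth and invariant, and it is monotone because $J$ is odd.

\begin{lem}\label{lem.wp}
Let $\nu>0$ and $\|F\|_1<\infty$. Then \eqref{nash} has a unique classical solution. It is symmetric, and $|v^i|\le\|G\|_\infty+T\|F\|_\infty$. For fixed $N$ and $\nu$, the map $F\mapsto Dv$ is continuous for the uniform norms. If $F$ is invariant, then $v$ is invariant and does not depend on $\beta$.
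\end{lem}

\begin{proof}
By \eqref{H}, the nonlinearity is a locally Lipschitz function of $Dv$ with at most linear growth. Duhamel's formula, the gradient bound for the heat semigroup and Gronwall's lemma with the kernel $t^{-1/2}$ give existence, uniqueness and continuous dependence in $C([0,T];C^1)$. The solution is classical by the $W^{2,1}_q$ and Schauder estimates. Since $H(0)=0$, each $v^i$ solves a linear equation with bounded drift and source $F$, which gives the uniform bound. Symmetry and invariance follow from uniqueness. An invariant function is annihilated by $\sum_{j,k}\partial_{jk}=(\sum_j\partial_j)^2$, so the solution for $\beta=0$ is then the solution for every $\beta$.
\end{proof}

When $F$ is invariant, the process $X^i_t-\sqrt{2\beta}W_t$ therefore follows the equilibrium dynamics with $\beta=0$. In the rest of this section we take $\beta=0$, and $N$ is large.

Call a partition $\{1,\dots,N\}=\cA_0\cup\cA_1\cup\cA_2$ \emph{good} if the sizes $n_a=|\cA_a|$ satisfy $|n_a/N-1/3|\le N^{-1/3}$. For $\varrho\le5r$, let $\cR(\varrho)\subset\T^N$ be the union, over good partitions and $y\in\T$, of the open cubes
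\[
\{x:\ |x_j-y-o_a|<\varrho\ \text{ for all $a$ and all }j\in\cA_a\}.
\]
By \eqref{sidon}, the partition is determined by $x\in\cR(5r)$ and is locally constant. We set
\[
\cA=\cA_1\cup\cA_2,\qquad c_1=\frac{n_2}{N-1},\qquad c_2=\frac{n_1}{N-1}.
\]
On $\cR(5r)$ define $\bar v^i=0$ for $i\in\cA_0$, and
\[
\bar v^i(t,x)=G(x_i,m^i_x)+(T-t)\big(c_1c_2-\tfrac12c_a^2\big)\qquad\text{for }i\in\cA_a,\ a=1,2.
\]
These functions are locally affine. For $i\in\cA_a$ we have $\partial_i\bar v^i=c_a$ and $\partial_j\bar v^i=-1/(N-1)$ for $j\in\cA_{3-a}$, and the other space derivatives vanish. Hence $\cN_\nu[\bar v]=0$ for all $\nu\ge0$, and $\bar v^i(T,x)=G(x_i,m^i_x)$ for all $i$.

We will twice use the following identity. If $|\partial_j\hat v^j|\le2$ and $|\partial_j(\hat v^j+w^j)|\le2$ for all $j$, then
\begin{equation}\label{expand}
\cN^i_\nu[\hat v+w]-\cN^i_\nu[\hat v]=\mathcal Dw^i-\nu\Delta w^i-\tfrac12q_i^2+\sum_{j\ne i}q_j\,\partial_j\hat v^i,
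\end{equation}
where $q_j=\partial_jw^j$ and $\mathcal D=-\partial_t+\sum_j(\partial_j\hat v^j+q_j)\partial_j$.

\subsection{Localization}\label{ss.loc}
We show that, for small $\nu$, the solution near $\bar v$ does not feel the cost at distant configurations.

\begin{lem}\label{lem.loc}
Fix $N$. For $\nu\in(0,1]$, let $v_\nu$ solve \eqref{nash} with a coupling $F_\nu$ which is bounded uniformly in $\nu$. Assume that a function $\bar u$, independent of $\nu$, is a classical solution of the same terminal value problems on $[0,T]\times\overline{\cR(4r)}$, and that $|\partial_j\bar u^i|\le2/(N-1)$ for $j\ne i$. Then, with $C$ independent of $\nu$,
\[
|v_\nu-\bar u|\le Ce^{-r/(4\nu)}\qquad\text{on }[0,T]\times\cR(3r).
\]
If $\bar u$ is locally affine on $[0,T]\times\cO$ for an open set $\cO\subset\cR(3r)$, then $v_\nu$ is smooth on $[0,T)\times\cO$, and $v_\nu-\bar u\to0$ there as $\nu\to0$, locally uniformly with all derivatives.
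\end{lem}

\begin{proof}
Let $z=v_\nu-\bar u$ and $\mathcal L=-\partial_t-\nu\Delta+\sum_jH'(\partial_jv_\nu^j)\partial_j$. Subtracting the equations and using \eqref{H}, we get
\[
|\mathcal Lz^i|\le2L|\partial_iz^i|+\frac2{N-1}\sum_{j\ne i}|\partial_jz^j|.
\]
With $|z|^2=\sum_i(z^i)^2$ and $Y^2=\sum_i(\partial_iz^i)^2$, it follows that
\[
\mathcal L|z|^2\le4(L+1)|z|Y-2\nu Y^2\le\frac{2(L+1)^2}\nu|z|^2.
\]
By Lemma \ref{lem.wp}, $|z|^2\le C_1$ uniformly in $\nu$. On one of the cubes forming $\cR(4r)$, with center $\bar x$, consider
\[
\Theta=C_1\sum_{j}\sum_\pm\exp\frac{\pm(x_j-\bar x_j)-4r+\Lambda(T-t)}\nu.
\]
Then $\mathcal L\Theta\ge\nu^{-1}(\Lambda-1-L)\Theta=2\nu^{-1}(L+1)^2\Theta$. Moreover $\Theta\ge|z|^2$ at $t=T$ and on the lateral boundary. The maximum principle gives $|z|^2\le\Theta$. By \eqref{T}, $\Theta\le2NC_1e^{-r/(2\nu)}$ on the concentric cube of half-width $3r$. This is the first claim.

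Where $\bar u$ is affine, $z$ solves $-\partial_tz-\nu\Delta z=\mathcal G(Dz)$. Here $\mathcal G$ is smooth and independent of $\nu$, and $|\mathcal G(p)|\le C|p|$. Let $(t_0,x_0)$ lie in a compact subset of $[0,T)\times\cO$. For small $\nu$, the function $\tilde z(t,x)=\nu^{-1}z(t_0+\nu t,x_0+\nu x)$ solves $-\partial_t\tilde z-\Delta\tilde z=\mathcal G(D\tilde z)$ on $[0,1]\times\{|x|<1\}$, and $\|\tilde z\|_\infty\le C\nu^{-1}e^{-r/(4\nu)}\le1$. The interior $W^{2,1}_q$ estimate and interpolation bound a H\"older norm of $D\tilde z$ on a smaller cylinder by $C\|\tilde z\|_\infty$. Iterating the interior Schauder estimate gives the same bound for each derivative at the origin. Scaling back loses only powers of $\nu$.
\end{proof}

\subsection{Oscillating solutions}\label{ss.osc}
For $\delta\in(0,r)$, let $d(x)=\min_{i\ne j}|x_i-x_j|$ and
\[
\cO=\cR(3r)\cap\{d>\delta\},\qquad\cK=\overline{\cR(2r)}\cap\{d\ge2\delta\},\qquad\cK_0=\overline{\cR(r)}\cap\{d\ge3\delta\}.
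\]
The next result is the core of the paper.

\begin{prop}\label{prop.osc}
Let $\gamma\in C^\infty([0,T])$ satisfy $\gamma(0)=0$ and $\max|\dot\gamma|<1/3$, and let $\rho\ge1$ be an integer. There are $N_0$ and $C_*$ with the following property. For all $N\ge N_0$, $\delta\in(0,r)$, $T'\in(0,T)$ and $\lambda>0$, there is a smooth, symmetric and invariant family $w$, compactly supported in $[0,T)\times\cO$, such that
\begin{itemize}
\item[(i)] $\|\cN_0[\bar v+w]\|_{C^\rho([0,T]\times\cO)}\le\lambda$;
\item[(ii)] every solution of $\dot x_i=-H'\big(\partial_i(\bar v^i+w^i)(t,x)\big)$ starting in $\cK_0$ stays in $\cK$ for $t\le T'$, and
\[
|x_i(t)-x_i(0)-\gamma(t)\one_{i\in\cA}|\le\lambda+C_*N^{-1/3}\qquad\text{for all $i$ and }t\le T'.
\]
\end{itemize}
\end{prop}

\begin{proof}
Set $c=\sqrt{c_1c_2}$ and $\omega_a=(c/c_a)^{1/3}$, so that
\begin{equation}\label{weights}
\omega_1\omega_2=1,\qquad c\,\omega_a^{-2}=c_a\,\omega_a.
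\end{equation}
For $i\in\cA_a$ we also write $c_i=c_a$ and $\omega_i=\omega_a$. We have $c,c_a=\frac13+O(N^{-1/3})$ and $\omega_a=1+O(N^{-1/3})$. We choose $N_0$ so that, for $N\geq N_0$ and every good partition,
\[
\max|\dot\gamma|<c,\qquad c_a+2c/\omega_a\le3/2,\qquad n_0\ge6\rho+4.
\]
Let $\zeta$ and $\zeta'$ be smooth functions with values in $[0,1]$ and compact support in $[0,T)\times\cO$, unchanged by permutations and common translations of the players. We require that $\zeta=1$ near $[0,T']\times\cK$, and that $\zeta'=1$ near the support of $\zeta$.

On $\cO$ the players of $\cA_0$ are ordered by their positions, and this order is locally constant. We call the first one the \emph{anchor} and denote its position by $x_*$. We call the next ones the \emph{helpers} $h_0,\dots,h_{6\rho+2}$. For $j\in\cA_a$, let $y_j$ be the real lift of $x_j-x_*$ close to $o_a-o_0$. Everything below is defined from $\zeta$, $\zeta'$, the $y_j$ and these roles, and so is symmetric and invariant.

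\smallskip
\emph{Step 1: the chain.} Let $Y^i=y_{h_a}$ for $i\in\cA_a$, $a=1,2$. Let $Y^{h_k}=y_{h_{k+3}}$ for $0\le k<6\rho$, and $Y^i=0$ for all other players. Put $\hat v=\bar v+\kappa\zeta'Y$. Since $\cN_0[\bar v]=0$, we can fix $\kappa>0$ so small that
\[
\|\cN_0[\hat v]\|_{C^\rho}\le\lambda/2\qquad\text{and}\qquad|\partial_j\hat v^j-\partial_j\bar v^j|\le1/4.
\]
Near the support of $\zeta$ we have $\partial_j\hat v^j=c_j$ for $j\in\cA$, and $\partial_j\hat v^j=0$ for $j\in\cA_0$.

\smallskip
\emph{Step 2: the ansatz.} For small $\ep>0$, define the phase
\[
\theta=\frac1\ep\Big(\sum_{j\in\cA}\omega_j(y_j+c_jt)-ct\Big)+\frac1{\ep^2}\sum_ky_{h_k}.
\]
We look for $w=\kappa\zeta'Y+\tilde w$, where
\[
\tilde w^i=\ep\,U^i(t,x,\theta)\quad(i\in\cA),\qquad\tilde w^{h_k}=\ep^3V^k(t,x,\theta),
\]
and $\tilde w^i=0$ for the anchor and the remaining players of $\cA_0$. The profiles are $2\pi$-periodic in $\theta$ and vanish outside the support of $\zeta$. Subscripts $x_j$ denote derivatives at fixed $\theta$. The quantities $q_j=\partial_j\tilde w^j$ are
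\[
q_i=\omega_iU^i_\theta+\ep U^i_{x_i}\quad(i\in\cA),\qquad q_{h_k}=\ep Q_k,\quad Q_k=V^k_\theta+\ep^2V^k_{x_{h_k}},
\]
and zero otherwise. On the profiles, the operator $\mathcal D$ in \eqref{expand} acts as $\ep^{-1}\Omega\,\partial_\theta+\mathcal S$, where
\[
\Omega=c+\sum_{j\in\cA}\omega_jq_j+\sum_kQ_k,\qquad\mathcal S=-\partial_t+\sum_{j\in\cA}(c_j+q_j)\partial_{x_j}+\ep\sum_kQ_k\,\partial_{x_{h_k}}.
\]
Hence, as long as \eqref{expand} applies, $E^i=\cN^i_0[\hat v+\tilde w]-\cN^i_0[\hat v]$ is given by
\begin{align}
E^i&=\Omega U^i_\theta+\ep\mathcal SU^i-\tfrac12q_i^2-\frac1{N-1}\sum_{j\in\cA_{3-a}}q_j+\ep\kappa Q_a\qquad(i\in\cA_a),\label{Emain}\\
E^{h_k}&=\ep^2\big(\Omega V^k_\theta+\ep\mathcal SV^k-\tfrac12Q_k^2\big)+\ep\kappa Q_{k+3}\one_{k<6\rho},\label{Ehelp}
\end{align}
and $E^i=0$ for the other players. We set
\[
A(t)=\sqrt{4c^2-(c-\dot\gamma(t))^2},\qquad U=\zeta A\sin\theta,\qquad u=U_\theta=\zeta A\cos\theta.
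\]
Since $|\dot\gamma|<c$, the function $A$ is smooth and $\max|u|<2c$. We take
\[
U^i=\omega_i^{-2}U+\sum_{l=1}^{2\rho}\ep^lU^i_l,\qquad V^k=\sum_{l=0}^{2\rho-1}\ep^lV^k_l,
\]
with coefficients of zero mean in $\theta$, subject to
\begin{equation}\label{constr}
\sum_{i\in\cA_a}U^i_l=0\quad(a=1,2),\qquad\sum_kV^k=\big(\tfrac12-n_1-n_2\big)U.
\end{equation}
The second condition says that the helpers cancel the large effect of the two groups on the phase. Indeed, \eqref{constr} gives
\begin{equation}\label{Omega}
\Omega=c+\frac u2+\ep\sum_{j\in\cA}\omega_jU^j_{x_j}+\ep^2\sum_kV^k_{x_{h_k}}.
\end{equation}

\smallskip
\emph{Step 3: the recursion.} The errors are polynomials in $\ep$. For $i\in\cA_a$, the coefficient of $\ep^0$ in $E^i$ is, by \eqref{weights},
\[
\Big(c+\frac u2\Big)\frac u{\omega_a^2}-\frac{u^2}{2\omega_a^2}-\frac{c_au}{\omega_{3-a}}=0.
\]
Let $1\le l\le2\rho$. By \eqref{Emain}--\eqref{Omega}, the coefficients of $\ep^l$ in $E^i$, $i\in\cA_a$, and in $E^{h_k}$, $k<6\rho$, are respectively
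\begin{equation}\label{order}
\Big(c-\frac u2\Big)\partial_\theta U^i_l+\kappa\,\partial_\theta V^a_{l-1}-R^i\qquad\text{and}\qquad\kappa\,\partial_\theta V^{k+3}_{l-1}-S^k.
\end{equation}
Here $R^i$ and $S^k$ depend only on $U$, on the $U_{l'}$ with $l'\le l-1$, and on the $V_{l'}$ with $l'\le l-2$. Assume that these are known. Write $[\,\cdot\,]$ for the mean in $\theta$, $R_a$ for the average of $R^i$ over $i\in\cA_a$, and $g=c-u/2>0$. We define
\begin{gather*}
\kappa\,\partial_\theta V^a_{l-1}=R_a-[R_a]\quad(a=1,2),\qquad\kappa\,\partial_\theta V^{k+3}_{l-1}=S^k-[S^k],\\
\partial_\theta U^i_l=\frac1g\Big(R^i-R_a-\frac{[(R^i-R_a)/g]}{[1/g]}\Big)\quad(i\in\cA_a).
\end{gather*}
All the right sides have zero mean, so these equations have unique periodic solutions of zero mean. The first condition in \eqref{constr} holds, and we define $V^0_{l-1}$ by the second one. The expressions \eqref{order} are now independent of $\theta$. All the coefficients are smooth and vanish outside the support of $\zeta$.

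Each term of $S^k$ contains a derivative of $V^k_{l'}$ with $l'\le l-2$, or of $V^{k+3}_{l-3}$. By induction on $l$, it follows that $V^k_l=0$ whenever $l<\lfloor k/3\rfloor$. In particular $V^k=0$ for $k\ge6\rho$, and so $E^{h_k}=0$ for the last three helpers. Therefore, for every player,
\[
E^i=\sum_{l=1}^{2\rho}\ep^le^i_l(t,x)+\ep^{2\rho+1}\tilde e^{\,i}(\ep,t,x,\theta),
\]
where the functions are smooth, compactly supported in $(t,x)$, periodic in $\theta$ and polynomial in $\ep$. A derivative of $\theta$ costs at most $C\ep^{-2}$, so $\|E^i\|_{C^\rho}=O(\ep)$. Moreover $q_i=u/\omega_i+O(\ep)$ for $i\in\cA$, and $q_{h_k}=O(\ep)$. Thus $|\partial_j(\bar v^j+w^j)|\le2$ for small $\ep$, which justifies the use of \eqref{expand}. This proves (i).

\smallskip
\emph{Step 4: the trajectories.} Near $[0,T']\times\cK$ we have $u=A(t)\cos\theta$, and the equations of motion read
\[
\dot x_i=-c_i-u/\omega_i+O(\ep)\quad(i\in\cA),\qquad\dot x_i=O(\ep)\quad(i\in\cA_0).
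\]
No player moves by more than $LT\le r$, and relative velocities within a group are $O(\ep)$. Hence, for small $\ep$, solutions starting in $\cK_0$ stay in $\cK$ up to time $T'$. Along them,
\[
\dot\theta=-\mathcal D\theta=-\ep^{-1}\big(c+u/2+O(\ep)\big).
\]
The mean of $1/(c+u/2)$ in $\theta$ is $(c^2-A^2/4)^{-1/2}=2/(c-\dot\gamma)$. Consequently
\[
\frac{u+c+\dot\gamma}{c+u/2}=2-\frac{c-\dot\gamma}{c+u/2}
\]
has zero mean, and equals $\Xi_\theta$ for a smooth periodic function $\Xi(t,\theta)$. Then $\frac d{dt}(\ep\Xi)=-(u+c+\dot\gamma)+O(\ep)$, and therefore $\int_0^tu=-ct-\gamma(t)+O(\ep)$. For $i\in\cA$ we obtain
\[
x_i(t)-x_i(0)=-c_it+\frac{ct+\gamma(t)}{\omega_i}+O(\ep).
\]
This gives (ii) for small $\ep$.
\end{proof}

\section{The mean field limit}\label{sec.limit}

\subsection{The assumptions and the limit game}\label{ss.mfg}
We assume that
\begin{equation}\label{m0}\tag{H4}
\text{$\bar m_0$ has a smooth density and gives mass $1/3$ to each of $I_0(r)$, $I_1(r)$, $I_2(r)$.}
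\end{equation}
Let $\Gamma$ be the set of $\frac13$-Lipschitz paths $\gamma:[0,T]\to\R$ with $\gamma(0)=0$. For $\gamma\in\Gamma$, we set
\[
X^{i,\gamma}_t=Z^i+\gamma(t)\one_{Z^i\notin I_0(r)}+\sqrt{2\beta}\,W_t,
\]
and we let $m^\gamma_t$ be the conditional law of $X^{i,\gamma}_t$ given $W$. Different paths give different flows $m^\gamma$.

For $0\le\iota\le1/12$, we say that $m\in\cP$ is \emph{$\iota$-balanced} if one of its translates is carried by $\bigcup_aI_a(4r)$ and gives each of these intervals a mass within $\iota$ of $1/3$.

An \emph{equilibrium of the MFG} is a pair of adapted processes $(m_t,\alpha_t)$, on a filtered probability space carrying a Brownian motion $W$ and an initial position $Z$ of law $\bar m_0$ independent of $(W,m)$, with two properties. First, $\alpha$ minimizes
\[
\E\Big[\int_0^T\big(H^*(\alpha_t)+F(t,X_t,m_t)\big)dt+G(X_T,m_T)\Big],\qquad X_t=Z+\int_0^t\alpha_s\,ds+\sqrt{2\beta}\,W_t.
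\]
Second, $m_t$ is the conditional law of $X_t$ given $(W,m)$. This is the probabilistic form of \eqref{mfg}. As in \cite{CDL}, we do not require $m$ to be adapted to $W$.

\begin{lem}\label{lem.mfg}
Assume that $F(\cdot,\cdot,m)=0$ for every $0$-balanced $m$. Then the MFG has exactly one equilibrium. Its flow is $m^{\gamma^*}$, where $\gamma^*(t)=-t/3$.
\end{lem}

\begin{proof}
A control of finite cost satisfies $|\alpha|\le L$. Hence, in any equilibrium, the translate of $m_t$ by $-\sqrt{2\beta}W_t$ gives mass $1/3$ to each $I_a(2r)$. Against any flow with this property the term $F$ vanishes. By \eqref{G}, the cost of a control with $|\alpha|\le L$ is then
\[
\E\int_0^T\Big(H^*(\alpha_t)+\tfrac13\alpha_t\one_{Z\notin I_0(r)}\Big)dt
\]
plus a term independent of the control. The function $\alpha\mapsto H^*(\alpha)+\alpha p$ has the single minimizer $-H'(p)$. So the only optimal control is $-\frac13\one_{Z\notin I_0(r)}$, and it generates $m^{\gamma^*}$. This proves both existence and uniqueness.
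\end{proof}

\subsection{The nonconvergence result}\label{ss.main}
Let $X=(X^1,\dots,X^N)$ solve \eqref{sde} with the equilibrium feedbacks given by \eqref{nash}, and set
\[
\mathcal E(F,N,\nu,\gamma)=\E\Big[\max_i\sup_{t\le T}|X^i_t-X^{i,\gamma}_t|\Big].
\]
For invariant $F$ this quantity does not depend on $\beta$. By Lemma \ref{lem.wp} and Gronwall's lemma, it is continuous in $F$ for the uniform norm when $N$ and $\nu$ are fixed. It is also $1$-Lipschitz in $\gamma$. We can now state the main result.

\begin{thm}\label{thm.main}
Assume \eqref{H}, \eqref{T}, \eqref{G} and \eqref{m0}, and let $(\bar\nu_N)$ be any sequence of positive numbers. There exist a smooth, invariant and monotone coupling $F$, integers $N_k\to\infty$, and numbers $\nu_k\in(0,\bar\nu_{N_k}]$ tending to $0$, such that the following hold for every $\beta\ge0$.
\begin{itemize}
\item[(i)] The MFG has exactly one equilibrium, with flow $m^{\gamma^*}$, $\gamma^*(t)=-t/3$.
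\item[(ii)] For every $\gamma\in\Gamma$ there is a subsequence along which $\mathcal E(F,N_k,\nu_k,\gamma)\to0$. Along it, the Nash equilibrium of the $N_k$-player game with idiosyncratic noise $\nu_k$ satisfies
\[
\E\Big[\sup_{t\le T}{\bf d}_1\Big(\frac1{N_k}\sum_i\delta_{X^i_t},\,m^\gamma_t\Big)\Big]\longrightarrow0.
\]
\end{itemize}
For any given $s$, the norm $\|F\|_s$ can be taken arbitrarily small.
\end{thm}

\begin{rmk}
The same example works on $\T^d$, with the Hamiltonian $\sum_lH(p_l)$ and couplings which depend only on the first coordinates. Rescaling time, and $H$ with it, gives examples on any horizon.
\end{rmk}

We call a coupling \emph{admissible} if it is smooth, invariant and monotone, and if for some $\iota>0$ it vanishes at all $\iota$-balanced measures. Finite sums of admissible couplings are admissible. The theorem follows by iterating the next statement.

\begin{prop}\label{prop.step}
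Let $F$ be admissible and let $\gamma\in\Gamma$ be smooth with $\max|\dot\gamma|<1/3$. Let $s\ge4$ be an integer and $\lambda>0$. For every sufficiently large multiple $N$ of $3$ and every sufficiently small $\nu>0$, depending on $N$, there is an admissible coupling $\Pi$ such that
\[
\|\Pi\|_s\le\lambda\qquad\text{and}\qquad\mathcal E(F+\Pi,N,\nu,\gamma)<\lambda.
\]
\end{prop}

\subsection{A short range monotone coupling}\label{ss.short}
We first observe that a symmetric family of costs comes from a coupling, without loss of derivatives.

\begin{lem}\label{lem.ext}
Let $(f^i)$ be a smooth, symmetric and invariant family on $[0,T]\times\T^N$. There is a smooth invariant coupling $f$, depending linearly on $(f^i)$, such that $f(t,x_i,m^i_x)=f^i(t,x)$ and $\|f\|_\rho\le C_{N,\rho}\|f^1\|_{C^\rho}$ for all $\rho$.
\end{lem}

\begin{proof}
Let $n=N-1$. Since $f^1(t,x,y_1,\dots,y_n)$ is symmetric in $y$, it equals
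\[
\frac1{n!}\sum_{j_1,\dots,j_n=1}^nf^1(t,x,y_{j_1},\dots,y_{j_n})\prod_{k<l}(1-\one_{j_k=j_l}).
\]
Expanding the product, we get a linear combination, over the partitions $\pi$ of $\{1,\dots,n\}$, of the sums over those $(j_k)$ which are constant on the blocks of $\pi$. Such a sum equals $n^{|\pi|}\int f_\pi(t,x,\cdot)\,dm^{\otimes|\pi|}$. Here $m=\frac1n\sum_j\delta_{y_j}$, and $f_\pi$ is obtained from $f^1$ by identifying the variables in each block. The same linear combination, for general $m$, defines $f$.
\end{proof}

The coupling just constructed need not be monotone. We now build one which dominates it, and for which the Nash system still has an explicit solution on $\cR(5r)$.

Fix $N$, $\delta\in(0,r)$ and $s\ge4$. Let $K\in C^{2s-2}(\T)$ be the even kernel supported in $(-\delta,\delta)$ which is given by Lemma \ref{lem.kernel}. For $\eta>0$, and with $M=(N-1)m$ and $\tau=T-t$, define
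\begin{gather*}
\Phi_0(t,x,m)=\eta\,K*M-2\nu\eta\tau\,K''*M+\eta^2\tau^2\,\Psi(x,M),\\
\Psi(x,M)=\tfrac12(K'*M)^2-K'*\big((K'*M)M\big)+(K')^2*M,\\
\bar w^i(t,x)=\eta\tau\sum_{j\ne i}K(x_i-x_j).
\end{gather*}
The coupling $\Phi_0$ is invariant, and $\bar w=0$ on $\cO$.

\begin{lem}\label{lem.comp}
There are $B\ge1$ and $\eta_0>0$ such that the following hold for $\eta\le\eta_0$ and $\nu\le1$.
\begin{itemize}
\item[(i)] On $[0,T]\times\cR(5r)$ we have $\cN^i_\nu[\bar v+\bar w]=\Phi_0(t,x_i,m^i_x)$, and $|\partial_j(\bar v^i+\bar w^i)|\le2/(N-1)$ for $j\ne i$.
\item[(ii)] If $\|f\|_{2s}\le\eta/B$, then $\Phi=\Phi_0+f$ satisfies $\|\Phi\|_s\le B\eta$ and, for all $t$, $m$ and signed measures $\mu$,
\[
|\jp{\Phi(t,\cdot,m),\mu}|\le B\eta|\mu|_{-s},\qquad\iint\frac{\delta\Phi}{\delta m}(t,x,m,y)\,\mu(dx)\mu(dy)\ge\frac\eta B|\mu|_{-s}^2.
\]
\end{itemize}
\end{lem}

\begin{proof}
For small $\eta$ the gradient bound is clear, and \eqref{expand} applies with $\hat v=\bar v$. Only players of the same group interact through $K$, and $K'$ is odd. Hence, for each $a$,
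\[
\sum_{j\in\cA_a}\partial_j\bar w^i=0\qquad\text{and}\qquad\sum_{j\in\cA_a}q_j=0.
\]
Thus all the terms of \eqref{expand} which involve $\bar v$ vanish, and
\[
\cN^i_\nu[\bar v+\bar w]=-\partial_t\bar w^i-\nu\Delta\bar w^i+\tfrac12q_i^2+\sum_{j\ne i}q_j\,\partial_j\bar w^i.
\]
Let $M=\sum_{j\ne i}\delta_{x_j}$. Then $q_i=\eta\tau\,K'*M(x_i)$ and, for $j\ne i$,
\[
q_j=\eta\tau\big(K'*M(x_j)-K'(x_i-x_j)\big),\qquad\partial_j\bar w^i=-\eta\tau K'(x_i-x_j).
\]
Substituting gives (i).

Since $K''\in C^s$, we have $\|\Phi_0\|_s\le C\eta$. This yields the first two bounds in (ii). With $b=K'*M$, the derivative of $\Psi$ with respect to $M$ in the direction $\mu$, integrated against $\mu$, is
\[
\iint\big(b(x)-b(y)\big)K'(x-y)\,\mu(dx)\mu(dy)+\int(K'*\mu)^2\,dM+\jp{(K')^2*\mu,\mu}.
\]
By Lemma \ref{lem.kernel}, this is at least $-C|\mu|_{-s}^2$, the term $K*M$ contributes at least $C^{-1}|\mu|_{-s}^2$, and the term $-K''*M$ contributes a nonnegative amount. By Parseval's identity and the Cauchy--Schwarz inequality, the quadratic form of $\delta f/\delta m$ is bounded by $C\|f\|_{2s}|\mu|^2_{-s}$. The form in (ii) is therefore at least $\eta\,(C^{-1}-C\eta-C/B)|\mu|_{-s}^2$. We conclude by taking $\eta_0$ small and $B$ large.
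\end{proof}

\subsection{The switch}\label{ss.switch}
The perturbation made for one value of $N$ must not act on the configurations used for larger values. We distinguish them by the mass of the first group. To preserve monotonicity and invariance, we have to measure this mass by a convex and translation invariant function.

Let $\mathcal Z$ be the set of $m\in\cP$ which are carried by $\bigcup_aI_a(5r)$ and give mass at least $1/4$ to each of these intervals. For $m\in\mathcal Z$, set $D(m)=m(I_1(5r))-\frac13$. If $N$ is a large multiple of $3$ and $x\in\cR(5r)$, then a translate of $m^i_x$ belongs to $\mathcal Z$. Since $3$ does not divide $N-1$, this translate satisfies
\begin{equation}\label{gap}
|D|\ge\iota_N:=\frac1{3(N-1)}.
\end{equation}

\begin{lem}\label{lem.switch}
There are smooth, convex and translation invariant functions $\ell_P:\cP\to\R$ such that, as $P\to\infty$,
\begin{itemize}
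\item[(i)] $\ell_P\to|D|$ uniformly on $\mathcal Z$;
\item[(ii)] for each large multiple $N$ of $3$ and each $\rho$, the functions $x\mapsto\frac{\delta\ell_P}{\delta m}(m^i_x,x_i)$ converge in $C^\rho(\cR(5r))$ to a locally constant, symmetric and invariant family $(d^i)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth $\psi:\T\to[0,1]$ which equals $1$ on $\bigcup_aI_a(6r)$ and $0$ outside $\bigcup_aI_a(7r)$. Choose smooth functions $\phi_\pm$ which equal $\pm(\one_{a=1}-\frac13)$ on $I_a(17r)$, lie between $-3$ and this value on $I_a(18r)$, and equal $-3$ outside $\bigcup_aI_a(18r)$. Write $\phi^m_\pm(y)=\int\phi_\pm(x-y)\,m(dx)$, and define $\psi^m$ in the same way. With $\bar P=(\log P)^2$, we set
\[
\ell_P(m)=\frac1P\log\sum_\pm\int_\T\exp\big(P\phi^m_\pm(y)+\bar P\psi^m(y)\big)\,dy.
\]
This function is smooth and translation invariant, and it is convex by H\"older's inequality. For $m\in\mathcal Z$ we have $0\le\psi^m\le1$, $\psi^m(y)=1$ for $|y|\le r$, and
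\[
\begin{cases}
\phi^m_\pm(y)=\pm D(m)&\text{if }|y|\le12r,\\
\phi^m_\pm(y)\le\pm D(m)\ \text{ and }\ \psi^m(y)=0&\text{if }12r<|y|\le23r,\\
\phi^m_\pm(y)\le-1&\text{if }|y|>23r.
\end{cases}
\]
For the last line, note that by \eqref{sidon} at most one of the intervals $I_a(5r)-y$ meets $\bigcup_{a'}I_{a'}(18r)$, and the other two carry mass at least $1/2$. It follows that the argument of the logarithm lies between $2r\,e^{P|D|+\bar P}$ and $4\pi e^{P|D|+\bar P}$. This proves (i).

For (ii), by invariance it is enough to work on a cube on which $m=m^i_x\in\mathcal Z$. There $D=D(m)$ is constant and satisfies \eqref{gap}. With $e_\pm=\exp(P\phi_\pm^m+\bar P\psi^m-P|D|)$, we have
\[
\frac{\delta\ell_P}{\delta m}(m,x_i)=\frac{\sum_\pm\int(\phi_\pm+\frac{\bar P}P\psi)(x_i-y)\,e_\pm(y)\,dy}{\sum_\pm\int e_\pm(y)\,dy}.
\]
The denominator is at least $2re^{\bar P}$. Let $S$ be the set of pairs $(\pm,y)$ for which $\pm$ is the sign of $D$ and $|y|\le12r$. On $S$, the value $\phi_\pm(x_i-y)$ is the constant $d^i=\operatorname{sign}(D)(\one_{i\in\cA_1}-\frac13)$. Also on $S$ we have $e_\pm=e^{\bar P\psi^m}$, whose $x$-derivatives of order $l$ are bounded by $C\bar P^le_\pm$. Off $S$, we have $e_\pm\le1$ for large $P$, and the derivatives of order $l$ are bounded by $CP^l$. By the quotient rule,
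\[
\Big\|\frac{\delta\ell_P}{\delta m}(m^i_x,x_i)-d^i\Big\|_{C^\rho}\le C\Big(\frac{\bar P^{\rho+1}}P+P^\rho e^{-\bar P}\Big)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The perturbation}\label{ss.pert}

\begin{proof}[Proof of Proposition \ref{prop.step}]
We may assume that $\beta=0$. The parameters are chosen in the order in which they appear.

\smallskip
\emph{Step 1: the choice of $N$, $\delta$ and $T'$.} Let $N$ be a multiple of $3$ so large that Proposition \ref{prop.osc} applies with $\rho=2s$, that $C_*N^{-1/3}\le\lambda/8$, and that
\begin{equation}\label{Foff}
F(t,x_i,m^i_x)=0\qquad\text{for }x\in\overline{\cR(4r)}.
\end{equation}
The last condition can be met because $F$ is admissible. By the law of large numbers for the group sizes, we may also assume that $Z=(Z^1,\dots,Z^N)$ lies in $\overline{\cR(r)}$ with probability at least $1-\lambda/(16\pi)$. Since $\bar m_0$ has no atoms, we can fix $\delta$ such that $\mathbb P(Z\notin\cK_0)\le\lambda/(8\pi)$. We fix $T'<T$ with $2L(T-T')\le\lambda/8$, and we take $B$ and $\eta_0$ from Lemma \ref{lem.comp}.

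\smallskip
\emph{Step 2: a family of monotone couplings.} Let $\sigma$ be a smooth nondecreasing function which equals $0$ on $(-\infty,\iota_N/2]$ and $1$ on $[3\iota_N/4,\infty)$. Put $g(\ell)=B^3\int_{-\infty}^\ell(\sigma')^2$ and $g_\infty=g(+\infty)$. For a smooth invariant coupling $f$ with $\|f\|_{2s}\le\eta/B$, define
\[
\Pi[f](t,x,m)=\sigma(\ell_P(m))^2\,(\Phi_0+f)(t,x,m)+\eta\,g(\ell_P(m))\,\frac{\delta\ell_P}{\delta m}(m,x).
\]
This coupling is invariant, and we claim that it is monotone. Let $\mu=m'-m$, and let dots denote derivatives along the segment from $m$ to $m'$. Since $g\ge0$ and $\ddot\ell_P\ge0$, Lemma \ref{lem.comp}(ii) shows that the derivative of $\jp{\Pi[f],\mu}$ along the segment is at least
\[
\eta\Big(B^{-1}\sigma^2|\mu|_{-s}^2-2B\sigma|\sigma'\dot\ell_P|\,|\mu|_{-s}+B^3(\sigma'\dot\ell_P)^2\Big)\ge0.
\]
This proves the claim.

Let $\zeta_0$ be a smooth cut-off function, unchanged by permutations and common translations, which equals $1$ on $\overline{\cR(4r)}$ and has compact support in $\cR(5r)$. Let $f_1$ be the coupling associated by Lemma \ref{lem.ext} with the family
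\[
\eta\,g_\infty\,\zeta_0(x)\Big(d^i-\frac{\delta\ell_P}{\delta m}(m^i_x,x_i)\Big).
\]
By Lemma \ref{lem.switch}, we can fix $P$, independently of $\eta$, such that $\|f_1\|_{2s}\le\eta/(2B)$ and $|\ell_P-|D||\le\iota_N/8$ on $\mathcal Z$. Then, by \eqref{gap},
\begin{equation}\label{on}
\sigma(\ell_P(m^i_x))=1\quad\text{and}\quad g(\ell_P(m^i_x))=g_\infty\qquad\text{for }x\in\cR(5r),
\end{equation}
while
\begin{equation}\label{off}
\Pi[f](\cdot,\cdot,m)=0\quad\text{if a translate of $m$ lies in $\mathcal Z$ and has }|D|\le\iota_N/4.
\end{equation}
Finally, $\|\Pi[f]\|_s\le C\eta$ with $C$ independent of $\eta$, $f$ and $\nu\le1$. We fix $\eta\le\eta_0$ such that $C\eta\le\lambda$.

\smallskip
\emph{Step 3: the background solution.} Let $v_\nu$ solve \eqref{nash} with the coupling $F+\Pi[f_1]$. By \eqref{Foff}, \eqref{on} and the choice of $f_1$, the right side of its $i$-th equation on $\overline{\cR(4r)}$ is $\Phi_0(t,x_i,m^i_x)+\eta g_\infty d^i$. By Lemma \ref{lem.comp}(i), the family
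\[
\bar u^i=\bar v^i+\bar w^i+\eta g_\infty d^i\,(T-t)
\]
satisfies the hypotheses of Lemma \ref{lem.loc}. It is locally affine on $[0,T]\times\cO$, since $\bar w$ vanishes there. Thus $v_\nu$ is smooth on $[0,T)\times\cO$ and, as $\nu\to0$,
\begin{equation}\label{conv}
v_\nu\to\bar u\qquad\text{locally uniformly on $[0,T)\times\cO$, with all derivatives.}
\end{equation}

\smallskip
\emph{Step 4: adding the oscillations.} Let $w$ be given by Proposition \ref{prop.osc}, with $\rho=2s$ and with a tolerance $\lambda'\le\lambda/8$ such that $2C_{N,2s}\lambda'\le\eta/(2B)$. The family
\[
f_2^i=\cN^i_\nu[v_\nu+w]-\cN^i_\nu[v_\nu]
\]
is smooth, symmetric and invariant, and it vanishes outside the support of $w$. On $\cO$, the difference $\bar u-\bar v$ is locally a function of $t$ alone. Hence, by \eqref{conv}, $f^i_2\to\cN^i_0[\bar v+w]$ in $C^{2s}$ as $\nu\to0$. For small $\nu$, the coupling $f_2$ given by Lemma \ref{lem.ext} therefore satisfies $\|f_2\|_{2s}\le\eta/(2B)$.

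By Step 2, $\tilde\Pi=\Pi[f_1+f_2]$ is monotone and $\|\tilde\Pi\|_s\le\lambda$. By \eqref{on}, and because $w$ vanishes near $t=T$, the function $v_\nu+w$ solves \eqref{nash} with the coupling $F+\tilde\Pi$. By Lemma \ref{lem.wp}, it is the only solution.

\smallskip
\emph{Step 5: the equilibrium trajectories.} By \eqref{conv}, the equilibrium drift $-H'(\partial_i(v^i_\nu+w^i))$ converges, uniformly on a neighborhood of $[0,T']\times\cK$, to the smooth vector field of Proposition \ref{prop.osc}(ii). This field does not depend on $\nu$. By Gronwall's lemma, on the event $Z\in\cK_0$ the process $X$ converges in probability, uniformly on $[0,T']$, to the integral curve starting from $Z$. On $[T',T]$, the drift and $\dot\gamma$ are both bounded by $L$. Since distances in $\T$ are at most $\pi$,
\[
\limsup_{\nu\to0}\mathcal E(F+\tilde\Pi,N,\nu,\gamma)\le\pi\,\mathbb P(Z\notin\cK_0)+\lambda'+C_*N^{-1/3}+2L(T-T')\le\lambda/2.
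\]
Hence $\mathcal E(F+\tilde\Pi,N,\nu,\gamma)<\lambda$ for all small $\nu$. We fix any such $\nu$.

\smallskip
\emph{Step 6: smoothing.} The coupling $\tilde\Pi$ has derivatives of all orders in $t$ and $m$, but $K$ has only finite regularity. Let $\varphi_h$ be an even mollifier supported in $(-h,h)$, with $h<r$, and set
\[
\Pi(t,\cdot,m)=\varphi_h*\tilde\Pi(t,\cdot,\varphi_h*m).
\]
Then $\Pi$ is smooth, invariant and monotone, and $\|\Pi\|_s\le\lambda$. By \eqref{off}, it vanishes at the $(\iota_N/4)$-balanced measures, so it is admissible. As $h\to0$ it converges uniformly to $\tilde\Pi$. Since $\mathcal E$ is continuous in the coupling for fixed $N$ and $\nu$, the strict inequality of Step 5 persists for small $h$.
\end{proof}

\subsection{Passing to the limit}\label{ss.pass}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix $s\ge4$ and $\lambda_0\in(0,1)$. Let $(\gamma^k)_{k\ge1}$ be a sequence of smooth paths in $\Gamma$, with $\max|\dot\gamma^k|<1/3$, such that every $\gamma\in\Gamma$ is the uniform limit of a subsequence.

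Starting from $F_0=0$, we define admissible couplings $F_k$ and numbers $N_k$, $\nu_k$, $\lambda_k$ by induction. Proposition \ref{prop.step} gives $N_k\ge k$, $\nu_k\le\min(\bar\nu_{N_k},1/k)$ and an admissible $\Pi_k$ such that $F_k=F_{k-1}+\Pi_k$ satisfies
\[
\|\Pi_k\|_{s+k}\le2^{-k}\lambda_{k-1},\qquad\mathcal E(F_k,N_k,\nu_k,\gamma^k)<1/k.
\]
By continuity, we then choose $\lambda_k\in(0,\lambda_{k-1}]$ such that the last inequality holds for every smooth invariant coupling within $\lambda_k$ of $F_k$ in the uniform norm.

The series $F=\sum_k\Pi_k$ converges in every norm $\|\cdot\|_{s'}$. Its sum is smooth, invariant and monotone, and $\|F\|_s\le\lambda_0$. It vanishes at the $0$-balanced measures, so (i) follows from Lemma \ref{lem.mfg}. Moreover $\|F-F_k\|_\infty\le\lambda_k$, and hence
\[
\mathcal E(F,N_k,\nu_k,\gamma)\le\frac1k+\|\gamma-\gamma^k\|_\infty\qquad\text{for all }\gamma\in\Gamma\text{ and all }k.
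\]
This proves the first claim in (ii). For the second, note that the empirical measure of the $X^{i,\gamma}_t$ and the measure $m^\gamma_t$ are the images of $\frac1N\sum_i\delta_{Z^i}$ and $\bar m_0$ under the same map. This map is Lipschitz on $\bigcup_aI_a(r)$, uniformly in $t$ and $W$. We conclude by the law of large numbers.
\end{proof}

\appendix
\section{A commutator estimate}

The estimate below is of the type introduced by Kato and Ponce \cite{KP}. We give a direct proof.

\begin{lem}\label{lem.kernel}
Let $\delta\in(0,1)$, $N\ge2$, and let $s\ge4$ be an integer. There are an even function $K\in C^{2s-2}(\T)$ supported in $(-\delta,\delta)$ and a constant $C$ with the following property. For every signed measure $\mu$, and every $b=K'*M$ where $M\ge0$ has mass at most $N$,
\begin{gather*}
\jp{K*\mu,\mu}\ge C^{-1}|\mu|_{-s}^2,\qquad\jp{K''*\mu,\mu}\le0,\\
\Big|\iint\big(b(x)-b(y)\big)K'(x-y)\,\mu(dx)\mu(dy)\Big|+\big|\jp{(K')^2*\mu,\mu}\big|\le C|\mu|_{-s}^2.
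\end{gather*}
\end{lem}

\begin{proof}
Let $\varphi=\varphi_0*\varphi_0$, where $\varphi_0\ge0$ is smooth, even, nonzero and supported in $(-\delta/2,\delta/2)$. The Fourier coefficients of $\varphi$ are nonnegative and decrease rapidly, and $\hat\varphi(0)>0$. We set $K(x)=\varphi(x)\sum_\xi\jp\xi^{-2s}e^{i\xi x}$. Then
\[
\hat K(\xi)=\sum_{\zeta\in\mathbb Z}\hat\varphi(\zeta)\jp{\xi-\zeta}^{-2s},
\]
and we use this formula for real $\xi$ as well. Since $\jp{\xi-\zeta}^{-1}\le\sqrt2\,\jp\zeta\jp\xi^{-1}$, we have
\[
\hat\varphi(0)\jp\xi^{-2s}\le\hat K(\xi)\le C\jp\xi^{-2s},\qquad\Big|\frac{d\hat K}{d\xi}\Big|\le C\jp\xi^{-2s-1}.
\]
This gives the regularity of $K$ and the first two inequalities.

The function $a(\xi)=\xi\hat K(\xi)$ is odd, with $|a(\xi)|\le C\jp\xi^{1-2s}$ and $|a'(\xi)|\le C\jp\xi^{-2s}$. We claim that
\[
|a(\xi)-a(\zeta)|\le C\jp{\xi-\zeta}^s\jp\xi^{-s}\jp\zeta^{-s}.
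\]
If $|\xi-\zeta|\le\frac12\max(|\xi|,|\zeta|)$, this follows from the mean value theorem. Otherwise $\jp\xi$ and $\jp\zeta$ are both at most $2\jp{\xi-\zeta}$, and it follows from $|a|\le C\jp\cdot^{-s}$. The coefficient of $e^{i\xi x-i\zeta y}$ in $(b(x)-b(y))K'(x-y)$ is $i\,\hat b(\xi-\zeta)(a(\zeta)-a(\xi))$. Since $|\hat b|\le C|a|$, the sum $\sum_\xi\jp\xi^s|\hat b(\xi)|$ is bounded. Young's inequality then bounds the double integral by $C|\mu|_{-s}^2$.

It remains to show that the Fourier coefficients $-\sum_\zeta a(\zeta)a(\xi-\zeta)$ of $(K')^2$ are $O(\jp\xi^{-2s})$. Because $a$ is odd, the sum over $|\zeta|\le|\xi|/3$ is unchanged if $a(\xi-\zeta)$ is replaced by $a(\xi-\zeta)-a(\xi)$. It is therefore bounded by $C\jp\xi^{-2s}\sum_\zeta|\zeta a(\zeta)|$. The sum over $|\xi-\zeta|\le|\xi|/3$ is the same by symmetry. The remaining terms contribute $O(\jp\xi^{1-2s}\jp\xi^{2-2s})$, which is smaller.
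\end{proof}

\end{document}
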